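\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\hc{\mathcal{H}}
\def\rc{\mathcal{R}}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}
\def\Omh{\widehat{\Omega}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}} \emph{#2}\par\noindent}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Uniform bounds for minimizers of spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

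\begin{abstract}
Mazzoleni and Pratelli proved that an increasing functional of the first $k$ Dirichlet eigenvalues has a minimizer among the quasi-open subsets of $\R^N$ of unit measure, lying in a cube whose side depends only on $k$ and $N$. We obtain a minimizer in a cube of side $Ck^{1-1/N}$ and with perimeter at most $Ck^{1/N}$, where $C=C(N)$. The last exponent cannot be lowered without proving P\'olya's conjecture. For increasing functionals of the partial sums $\la_1+\dots+\la_m$ we remove the dependence on $k$ altogether: the side of the cube depends only on $N$, and the functional may involve the whole spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the size of the solutions of
\begin{equation}\label{problem}
\min\Big\{\F\big(\la_1(A),\dots,\la_k(A)\big):\ A\subseteq\R^N \text{ quasi-open},\ |A|=1\Big\},
\end{equation}
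where $N\geq2$ and $\la_j$ is the $j$-th eigenvalue of the Dirichlet Laplacian. We call \emph{admissible} the quasi-open sets of unit measure, and ``increasing'' is always meant in the weak sense. The existence theory rests on two results, from~\cite{BDM} and~\cite{MP} respectively. The first one works inside a box, with all the eigenvalues at once.

\begin{theorem}[Buttazzo--Dal Maso]\label{thBDM}
Given admissible sets $A_n$ in a bounded open set $D$, there is an admissible $A\subseteq D$ such that, along a subsequence, $\la_j(A)\leq\liminf_n\la_j(A_n)$ for all $j\in\N$.
\end{theorem}

The second one dispenses with the box when finitely many eigenvalues are involved.

\begin{theorem}[Mazzoleni--Pratelli]\label{thMP}
If $\F:\R^k\to\R$ is l.s.c.\ and increasing in each variable, then~\eqref{problem} has a solution contained in a cube of side $R(k,N)$.
\end{theorem}

Independently, Bucur~\cite{B} showed that $\la_k$ has minimizers, which are bounded and of finite perimeter. Later, Mazzoleni~\cite{M} studied the boundedness of all the minimizers, and Bucur and Mazzoleni~\cite{BM} found a surgery which controls diameter and perimeter together. For the regularity theory see~\cite{BMPV,KL}. The constants in these works depend on $k$, and their growth is not determined. The construction of~\cite{MP} gives a side which is at least exponential in a power of $k$, while~\cite{B,BM} compare the eigenvalues with the torsion energy, at the price of several powers of $k$. Our first result gives the size and the perimeter of a row of $k$ balls of volume $1/k$ as universal bounds.

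\begin{main}[Explicit bounds for every functional]\label{thA}
There is $C=C(N)$ such that, for every $k\in\N$ and every l.s.c.\ function $\F:\R^k\to\R$ increasing in each variable, problem~\eqref{problem} has a solution $\Om$ which is contained in a cube of side $Ck^{1-\frac1N}$ and satisfies $\Per(\Om)\leq Ck^{\frac1N}$.

If $\F(a)<\F(b)$ whenever $a_j<b_j$ for all $j$, then every solution has these properties, after discarding a set of zero capacity and translating finitely many separated pieces.
\end{main}

The proof uses no surgery. A suitable minimizer satisfies an Euler--Lagrange identity, whatever $\F$ is. Integrating it over parallel hyperplanes, we find a differential inequality whose solutions cannot remain small and positive for longer than a wavelength.

One would like the side of the cube not to depend on $k$ at all. We prove this for the functionals which are monotone in the sums
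\[
S_m(A):=\la_1(A)+\dots+\la_m(A).
\]
For them Theorem~\ref{thMP} holds even with $k=\infty$.

\begin{main}[A cube depending only on the dimension]\label{thB}
There is $R=R(N)$ such that for every admissible $\Om$ there is an admissible $\Omh$, contained in a cube of side $R$, with
\[
S_m(\Omh)\leq S_m(\Om)\qquad\text{for every } m\in\N .
\]
Moreover, each of the following functionals has a minimizer, among all the admissible sets, which is contained in a cube of side $R$:
\begin{enumerate}
\item[(i)] $\G\big(S_1(A),S_2(A),\dots\big)$, where $\G:\R^\N\to[-\infty,+\infty]$ is increasing and l.s.c.\ for the pointwise convergence;
\item[(ii)] $\sum_{j=1}^k g(\la_j(A))$, where $g:(0,\infty)\to\R$ is concave and increasing and $k\in\N$; the value $k=\infty$ is allowed if $g\leq0$ and $\sum_j g(j^{2/N})$ converges.
\end{enumerate}
\end{main}

This covers the sum and the product of the first $k$ eigenvalues, uniformly in $k$. It also covers the maximization of the Riesz means $\sum_j(\La-\la_j)_+^\gamma$ with $\gamma\geq1$, uniformly in $\La$ and $\gamma$. For the latter problem, bounds uniform in $\La$ were to our knowledge available only among convex sets or disjoint unions of convex sets; see Larson~\cite{L} and Frank and Larson~\cite{FL}.

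The idea is to remove many thin slices of a long set and to collect their volume in one cube. This improves the high part of the spectrum, thanks to a Berezin--Li--Yau inequality with a remainder of boundary order (Lemma~\ref{berezin}). The low part suffers an extremely small loss. Since every $S_m$ contains $\la_1$, this loss can be repaid by attaching a tiny cube which lowers $\la_1$.

For a general $\F$ we have not been able to remove the dependence on $k$, and we do not know whether the exponent $1-1/N$ is optimal. For the perimeter, any improvement meets a precise obstacle. P\'olya's conjecture~\cite{P}, still open for general domains, asserts that $w|A|\la_n(A)^{N/2}\geq n$ for all bounded open sets $A\subseteq\R^N$ and all $n$. Here $w=(2\pi)^{-N}\omega_N$, and $\omega_N$ is the volume of the ball of radius one.

\begin{main}[The exponent of the perimeter]\label{thC}
If P\'olya's conjecture fails in $\R^N$, there is $c>0$ such that, for every $k$, every admissible minimizer of $\la_k$ has perimeter at least $ck^{1/N}$.
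\end{main}

An obstruction of a similar nature, for unions of convex sets, is discussed in~\cite{FL}. After the preliminaries of Section~\ref{prel}, Theorems~\ref{thA}, \ref{thB} and~\ref{thC} are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC}.

\subsection{Notations and preliminaries}\label{prel}

Points are written $x=(x_1,\dots,x_N)=(t,y)\in\R\times\R^{N-1}$, cubes have sides parallel to the axes, and $\Per$ is the De Giorgi perimeter. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$. For a given set $\Om$ we write
\[
\eps(t):=\hc^{N-1}\big(\Om\cap\{x_1=t\}\big).
\]
We fix the function $\Psi:\R\to[0,1]$ which is $0$ up to $1/4$, is $1$ from $3/4$ on, and is affine in between.

For quasi-open sets we refer to~\cite{BB,HP}. If $A$ is quasi-open, $H^1_0(A)$ consists of the functions of $H^1(\R^N)$ vanishing quasi-everywhere outside $A$. If $|A|=0$, then $A$ has zero capacity. If $0<|A|<\infty$, the spectrum is discrete, and the min-max principle and the Faber--Krahn inequality hold. We denote by $u_j$ orthonormal eigenfunctions, extended by zero. For every bounded Lipschitz function $\varphi$, the equation gives
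\begin{equation}\label{cutoff}
\int|\nabla(\varphi u_j)|^2=\la_j\int\varphi^2u_j^2+\int|\nabla\varphi|^2u_j^2 .
\end{equation}
The heat semigroup $e^{\tau\Delta_A}$ is dominated by that of $\R^N$, whence
\begin{equation}\label{heat}
\sum_{\la_j\leq\La}u_j^2\leq C\La^{N/2}\quad\text{a.e.},\qquad \#\{j:\la_j\leq\La\}\leq C\La^{N/2}|A| .
\end{equation}

If $Q$ is a cube of side $\ell$ and $u\in H^1(Q)$ vanishes outside a set of measure at most $\theta|Q|$, with $\theta\leq1/2$, then the Sobolev--Poincar\'e and H\"older inequalities yield
\begin{equation}\label{poinc}
\int_Qu^2\leq C_0\,\theta^{2/N}\ell^2\int_Q|\nabla u|^2,\qquad C_0=C_0(N).
\end{equation}
By counting lattice points, the numbers $n_D$ and $n_N$ of Dirichlet and Neumann eigenvalues of $Q$ not exceeding $\La$ satisfy
\begin{equation}\label{lattice}
n_D\geq w\big(\ell\sqrt\La-\pi\sqrt N\big)_+^N,\qquad n_N\leq w\big(\ell\sqrt\La+\pi\sqrt N\big)^N .
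\end{equation}

Finally, Harrell and Hermi~\cite{HH} proved that $\La\mapsto\La^{-2-N/2}\sum_j(\La-\la_j)_+^2$ is increasing for bounded open sets. This extends to bounded quasi-open sets, since they can be approximated by bounded open sets with convergence of every eigenvalue. Comparing the values at $2\la_j$ and at $\la_k$ when $\la_k\geq2\la_j$, one gets in all cases
\begin{equation}\label{ratio}
\la_k\leq2\,(4k/j)^{2/N}\la_j\qquad\text{for } j\leq k .
\end{equation}

\section{Proof of Theorem~\ref{thA}}\label{secA}

The only property of a minimizer which we use is the following.

\begin{defin}
An admissible set $\Om$ is \emph{$k$-optimal} if no admissible set $A$ satisfies $\la_j(A)<\la_j(\Om)$ for all $1\leq j\leq k$.
\end{defin}

\begin{prop}\label{propA}
Let $\Om$ be $k$-optimal. Then $\Per(\Om)\leq Ck^{1/N}$ and, up to a set of zero capacity, $\Om\subseteq K_1\times\dots\times K_N$. Here each $K_p$ is a finite union of compact intervals, $|K_p|\leq Ck^{1-1/N}$, and $\hc^{N-1}(\Om\cap\{x_p=t\})>0$ for a.e.\ $t\in K_p$.
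\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thA}]
Let $\Om_0$ solve~\eqref{problem}. By Theorem~\ref{thMP} again, the functional $\max_{j\leq k}\la_j(A)/\la_j(\Om_0)$ has a minimizer $\Om$. This set is $k$-optimal. It also solves~\eqref{problem}, because $\la_j(\Om)\leq\la_j(\Om_0)$ for $j\leq k$. Under the strict monotonicity assumption, every solution is itself $k$-optimal.

Apply Proposition~\ref{propA}, and translate the components of each $K_p$, keeping them disjoint, into an interval of length $|K_p|+1$. This moves finitely many pieces of $\Om$, which are at positive mutual distance both before and after. So measure, perimeter and spectrum are unchanged, and
\begin{equation}\label{pack}
\text{the new set lies in a cube of side }\max_p|K_p|+1 . \qedhere
\end{equation}
\end{proof}

In the remainder of the section $\Om$ is $k$-optimal, $\la_j=\la_j(\Om)$, and $h:=\la_k^{-1/2}$.

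\subsection{The first variation}

The separation argument below is standard for extremal eigenvalues of smooth domains, see~\cite{EI}; we only observe that it needs no regularity. A pointwise version of the identity, on the reduced boundary and under additional assumptions on $\F$, was obtained in~\cite{KL} by approximation.

\begin{lemma}\label{EL}
There are orthonormal eigenfunctions $u_1,\dots,u_k$ and numbers $c_j\geq0$ with $\sum_jc_j\la_j=N/2$ such that, setting $U:=(\sqrt{c_j}\,u_j)_{j\leq k}$ and $V:=\sum_jc_j\la_ju_j^2$,
\begin{equation}\label{stat}
\int\big(\one_\Om+|\nabla U|^2-V\big)\dive X=2\sum_jc_j\int\nabla u_j\cdot DX\,\nabla u_j\qquad\forall X\in C_c^\infty(\R^N;\R^N).
\end{equation}
\end{lemma}

\begin{proof}
For each distinct value $\gamma$ among $\la_1,\dots,\la_k$, define a symmetric matrix, indexed by the $i,j\leq k$ with $\la_i=\la_j=\gamma$, by
\begin{multline*}
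M_\gamma(X)_{ij}:=\int\Big[(\nabla u_i\cdot\nabla u_j-\gamma u_iu_j)\dive X-\nabla u_i\cdot(DX+DX^T)\nabla u_j\Big]\\+\frac{2\gamma}N\,\delta_{ij}\int_\Om\dive X .
\end{multline*}
Let $\Phi_s={\rm id}+sX$. Consider the $k$ eigenvalues of the Dirichlet form relative to the $L^2$ norm on the span of the functions $u_j\circ\Phi_s^{-1}\in H^1_0(\Phi_s(\Om))$, and multiply them by $|\Phi_s(\Om)|^{2/N}$. By the min-max principle, these numbers bound from above the first $k$ eigenvalues of $\Phi_s(\Om)$ rescaled to unit measure. By a change of variables and first order perturbation of symmetric matrices, they have the form $\gamma+s\xi+O(s^2)$, with $\xi$ running over the eigenvalues of $M_\gamma(X)$. Hence the matrices $M_\gamma(X)$ cannot all be negative definite.

The families $(M_\gamma(X))_\gamma$ thus form a linear space which misses the open convex cone of negative definite families. By separation, there are positive semidefinite matrices $C_\gamma$, not all zero, with $\sum_\gamma{\rm tr}\big(C_\gamma M_\gamma(X)\big)=0$ for all $X$. An orthogonal change of the eigenfunctions in each group makes the $C_\gamma$ diagonal, with entries $c_j\geq0$. Normalizing so that $\sum c_j\la_j=N/2$ gives~\eqref{stat}.
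\end{proof}

We record that
\begin{equation}\label{norm}
\int|\nabla U|^2=\int V=\frac N2,\qquad V\leq h^{-2}|U|^2 .
\end{equation}

\subsection{Boundedness of the projections}

As in~\cite{MP}, we slice $\Om$ and apply the Faber--Krahn inequality to the sections. The additional information is a Hamiltonian identity in the sense of~\cite{G}. Set $q:=\frac{N-1}{N+1}$ and
\[
\mu(t):=\int|U(t,y)|^2dy,\qquad Y(t):=\int|\nabla_yU(t,y)|^2dy,\qquad f(t):=\int V(t,y)\,dy .
\]

\begin{lemma}\label{slices}
One has $\mu\in W^{2,1}(\R)$ and $\mu''=2\eps+4Y-4f$. Moreover, for some $a=a(N)>0$,
\begin{equation}\label{ode}
\mu''\geq a\mu^q-4h^{-2}\mu\quad\text{a.e.},\qquad\int_\R\mu^q\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z(t):=\int|\partial_tU(t,y)|^2dy$. In~\eqref{stat} take $X=\varphi(t)\psi(y/r)e_1$, with $\varphi,\psi$ smooth and compactly supported and $\psi(0)=1$, and let $r\to\infty$. We get $\int\varphi'(\eps+Y-Z-f)=0$. The integrable function $\eps+Y-Z-f$ is therefore constant, hence zero. Testing the equation of $u_j$ with $c_j\varphi(t)u_j$ and summing, we find $\mu''=2(Z+Y-f)$ in distributions. This proves the identity.

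For a.e.\ $t$, the Faber--Krahn inequality in $\R^{N-1}$ gives $\mu\leq C\eps^{2/(N-1)}Y$. Thus $\mu\leq C(\eps+Y)^{1/q}$, that is, $2\eps+4Y\geq a\mu^q$. Now~\eqref{ode} follows from~\eqref{norm} and $\int\eps=1$.
\end{proof}

\begin{lemma}\label{proj}
The closure $K_1$ of $\{\mu>0\}$ is a finite union of compact intervals, and $|K_1|\leq Ch^{1-N}$. Moreover $\eps>0$ a.e.\ in $K_1$, and $\Om\subseteq K_1\times\R^{N-1}$ up to a set of zero capacity.
\end{lemma}

\begin{proof}
Since $\mu''+4h^{-2}\mu\geq0$, the variation of constants formula shows that
\begin{equation}\label{sturm}
\mu'(t)\geq0\quad\Longrightarrow\quad\mu(t+\sigma)\geq\mu(t)\cos(2\sigma/h)\geq\mu(t)/2\quad\text{for }0\leq\sigma\leq h/2,
\end{equation}
and symmetrically if $\mu'(t)\leq0$. In particular, every component of $\{\mu>0\}$ has length at least $h/2$. We claim that
\begin{equation}\label{nondeg}
\mu(t)>0\quad\Longrightarrow\quad\int_{t-h}^{t+h}\mu^q\geq ch^N .
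\end{equation}
By symmetry we may assume $\mu'(t)\geq0$. Fix $\beta>0$ with $(4+N(N+1))\beta^{1-q}\leq a$. The function $b(\sigma):=\beta\sigma^{N+1}$ solves $b''=N(N+1)\beta^{1-q}b^q$. By~\eqref{ode},
\[
\mu''\geq N(N+1)\beta^{1-q}\mu^q\qquad\text{a.e.\ where }\mu\leq\beta h^{N+1}.
\]
Suppose that $\mu<b(h/2)$ on $[t,t+h/2]$. Then $d(\sigma):=\mu(t+\sigma)-b(\sigma)$ has $d(0)>0$ and $d'(0)\geq0$, and it is convex as long as it is positive. So $d(h/2)>0$, a contradiction. Hence there is a first point $t_1\in[t,t+h/2]$ with $\mu(t_1)\geq b(h/2)$, and there $\mu'(t_1)\geq0$. By~\eqref{sturm}, $\mu\geq ch^{N+1}$ on $[t_1,t_1+h/2]$, which gives~\eqref{nondeg}.

By~\eqref{ode} and~\eqref{nondeg}, a $2h$-separated subset of $\{\mu>0\}$ has at most $Ch^{-N}$ points. So $\{\mu>0\}$ is bounded and has measure at most $Ch^{1-N}$. It then has finitely many components, and differs from $K_1$ by finitely many points. Clearly $\eps>0$ a.e.\ in $\{\mu>0\}$. Outside $K_1$ we have $\mu''=Y=f=0$, hence $\eps=0$ a.e.\ by Lemma~\ref{slices}. Thus the quasi-open set $\Om\setminus(K_1\times\R^{N-1})$ has zero measure, and so zero capacity.
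\end{proof}

The same holds in every coordinate direction. In particular, we may assume that $\Om$ is bounded.

\subsection{Boundedness of the perimeter}

In the spirit of Alt and Caffarelli~\cite{AC}, we compare the perimeter with the Riesz measure of $|U|$. No pointwise bound on $\nabla U$ is needed.

\begin{lemma}\label{per}
One has $\Per(\Om)\leq C/h$.
\end{lemma}

\begin{proof}
Let $v:=|U|$, and let $g:=V/v$ where $v>0$ and $g:=0$ elsewhere. By~\eqref{norm} we have $g\leq\sqrt V/h$. So $\int g\leq C/h$, and $g$ is bounded by~\eqref{heat}. Put $v_\delta:=(v^2+\delta^2)^{1/2}$, and test the equation of $u_j$ with $c_j\varphi u_j/v_\delta$, where $0\leq\varphi\in C_c^\infty(\R^N)$. Summing over $j$ and using $|\nabla v_\delta|\leq|\nabla U|$, we get $\int\nabla v_\delta\cdot\nabla\varphi\leq\int\varphi V/v_\delta$. Letting $\delta\to0$, we see that $\nu:=\Delta v+g$ is a nonnegative measure. As $v$ has compact support, $\nu(\R^N)=\int g\leq C/h$.

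Let $\eta_r$ be a standard mollifier supported in $B_r$, with $r\leq h$, and let $m_r:=\one_\Om*\eta_r$. Fix $x$, and put $M:=\operatorname{ess\,sup}_{B_{2r}(x)}v$. Use~\eqref{stat} with $X=\eta_r(x-\cdot)e_p$, and then~\eqref{cutoff} with a cut-off between $B_r(x)$ and $B_{2r}(x)$. This gives
\[
|\nabla m_r(x)|\leq Cr^{-N-1}\int_{B_r(x)}\big(|\nabla U|^2+V\big)\leq Cr^{-3}M^2 .
\]
Since also $|\nabla m_r|\leq C/r$, the geometric mean of the two bounds yields $|\nabla m_r(x)|\leq Cr^{-2}M$.

Assume now that $m_r(x)<3/4$, so that $E:=B_r(x)\setminus\Om$ has measure at least $cr^N$. In the ball $B:=B_{4r}(x)$ write $v=H-\Gamma\nu+\Gamma g$, where $H\geq0$ is the harmonic replacement of $v$ and $\Gamma$ is the Green operator of $B$. We have $H\leq\Gamma\nu$ a.e.\ in $E$, and $\int_B\Gamma\nu\leq Cr^2\nu(B)$. By Harnack's inequality, $H\leq Cr^{2-N}\nu(B)$ in $B_{2r}(x)$. Hence $M\leq Cr^{2-N}\nu(B)+Cr^2\|g\|_\infty$, and so
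\[
|\nabla m_r(x)|\leq Cr^{-N}\nu\big(B_{4r}(x)\big)+C\|g\|_\infty\qquad\text{whenever } m_r(x)<3/4 .
\]
Integrating,
\[
\int|\nabla\Psi(m_r)|\leq C\nu(\R^N)+C\|g\|_\infty\big|\{1/4<m_r<3/4\}\big| .
\]
As $r\to0$ the last term vanishes and $\Psi(m_r)\to\one_\Om$ in $L^1$. The claim follows by lower semicontinuity of the total variation.
\end{proof}

\subsection{Proof of Proposition~\ref{propA}}

Let $Q$ be the unit cube. By $k$-optimality and~\eqref{lattice}, there is $j\leq k$ with $\la_j(\Om)\leq\la_j(Q)\leq Cj^{2/N}$. Since $\Om$ is bounded, \eqref{ratio} gives $\la_k(\Om)\leq Ck^{2/N}$, that is, $1/h\leq Ck^{1/N}$. It remains to insert this in Lemmas~\ref{proj} and~\ref{per}.\qed

\section{Proof of Theorem~\ref{thB}}\label{secB}

The theorem is a consequence of the fact that a long set can be improved in all the partial sums simultaneously.

\begin{prop}\label{propB}
There is $R_0=R_0(N)$ with the following property. If $\Om$ is a bounded admissible set with $|\{\eps>0\}|>R_0$, then some admissible set $\Om'$ satisfies $S_m(\Om')<S_m(\Om)$ for every $m\in\N$.
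\end{prop}

\begin{proof}[Proof of Theorem~\ref{thB}]
Given $\Om$ and $k$, Theorem~\ref{thMP} provides a bounded minimizer $\Om_k$ of $\max_{m\leq k}S_m(A)/S_m(\Om)$. Then $S_m(\Om_k)\leq S_m(\Om)$ for $m\leq k$, and no admissible set has all of $S_1,\dots,S_k$ strictly smaller than $\Om_k$. In particular $\Om_k$ is $k$-optimal. By Proposition~\ref{propB}, applied in each direction, the sets $K_p$ of Proposition~\ref{propA} satisfy $|K_p|\leq R_0$. By~\eqref{pack}, we may assume that all the $\Om_k$ lie in one open cube $D$ of side $R:=R_0+2$. The set $\Omh$ given by Theorem~\ref{thBDM} satisfies $S_m(\Omh)\leq S_m(\Om)$ for every $m$.

The functionals in~(i) do not increase when passing from $\Om$ to $\Omh$. The same holds for those in~(ii). Indeed, if $g'$ is the right derivative, the numbers $g'(\la_j(\Om))$ are nonnegative and decreasing in $j$, so concavity and summation by parts give
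\[
\sum_{j\leq k}\Big(g\big(\la_j(\Omh)\big)-g\big(\la_j(\Om)\big)\Big)\leq\sum_{j\leq k}g'\big(\la_j(\Om)\big)\big(\la_j(\Omh)-\la_j(\Om)\big)\leq0
\]
for every finite $k$. Thus in both cases there is a minimizing sequence in $D$, and the set given by Theorem~\ref{thBDM} is a minimizer by monotonicity and lower semicontinuity. When $k=\infty$ in~(ii), lower semicontinuity follows from Fatou's lemma, because $g(\la_j)\geq g(cj^{2/N})$ by~\eqref{heat}.
\end{proof}

To prove the proposition we work with the Riesz means $\rc_A(\La):=\sum_j(\La-\la_j(A))_+$. They are increasing under inclusion, superadditive on disjoint sets, and satisfy
\begin{equation}\label{legendre}
S_m(A)\geq m\La-\rc_A(\La),\qquad\text{with equality for }\La=\la_m(A).
\end{equation}
Set $L:=(2\pi)^{-N}\int(1-|\xi|^2)_+\,d\xi=2w/(N+2)$. Integrating~\eqref{lattice}, we find for a cube $Q$ of side $\ell$
\begin{equation}\label{cube}
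\rc_Q(\La)\geq\La^{1+\frac N2}\big(L|Q|-C\La^{-\frac12}\ell^{N-1}\big).
\end{equation}

\subsection{Three spectral estimates}

The first estimate sharpens the inequality of Berezin and Li--Yau~\cite{Be,LY}. Under an assumption of the same type, Frank, Larson and Pfeiffer~\cite{FLP} obtained the factor $1-ce^{-C\ell\sqrt\La}$. We start from the same remainder terms, but we need a gain of the order of the second Weyl term.

\begin{lemma}\label{berezin}
Let $A$ be quasi-open with finite measure. Then $\rc_A(\La)\leq L\La^{1+N/2}|A|$. If moreover $|A\cap Q|\leq|Q|/2$ for every cube $Q$ of side $\ell$, then
\[
\rc_A(\La)\leq L\La^{1+\frac N2}|A|\Big(1-\frac c{1+\ell\sqrt\La}\Big).
\]
\end{lemma}

\begin{proof}
By scaling, let $\La=1$. With the unitary Fourier transform, put $n(\xi):=\sum_{\la_j<1}|\widehat u_j(\xi)|^2$. Bessel's inequality gives $n\leq n_0:=(2\pi)^{-N}|A|$. Since $\rc_A(1)=\int(1-|\xi|^2)\,n$,
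\[
\mathcal D:=L|A|-\rc_A(1)=\int_{|\xi|<1}(1-|\xi|^2)(n_0-n)+\int_{|\xi|>1}(|\xi|^2-1)\,n\geq0 .
\]
In $L^2(\R^N)$, let $P$ be the projection on the span of the $u_j$ with $\la_j<1$. Let $\Pi_-$ and $\Pi_+$ be the projections on the frequencies $|\xi|<1/2$ and $|\xi|>2$. The operator $\one_A-P$ is an orthogonal projection too. Hence, in the Hilbert--Schmidt norm,
\[
\|(\one_A-P)\Pi_-\|^2=\int_{|\xi|<1/2}(n_0-n)\leq C\mathcal D,\qquad\|\Pi_+P\|^2=\int_{|\xi|>2}n\leq C\mathcal D .
\]
Writing $\one_A=P+(\one_A-P)$, we deduce that
\[
C\mathcal D\geq\|\Pi_+\one_A\Pi_-\|^2=(2\pi)^{-N}\int_{|\xi|<1/2}\int_{|\xi'|>2}\big|\widehat{\one_A}(\xi'-\xi)\big|^2d\xi'd\xi\geq c\int_{|\zeta|>3}\big|\widehat{\one_A}(\zeta)\big|^2d\zeta .
\]

Let $\phi$ be obtained from $\one_A$ through a fixed smooth, radial, compactly supported Fourier multiplier, with values in $[0,1]$ and equal to $1$ for $|\zeta|\leq3$. Then $\|\phi-\one_A\|_2^2\leq C\mathcal D$ and $|\nabla\phi|\leq C$. The set $\{|\phi-\one_A|>1/4\}$ has measure at most $C\mathcal D$. Outside it, $\psi:=\Psi(\phi)$ equals $\one_A$ and $\nabla\psi=0$ a.e. Therefore
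\[
\|\psi-\one_A\|_1+\|\nabla\psi\|_1\leq C\mathcal D .
\]
Let $Q$ be a cube of side $\ell$, and let $\psi_Q\in[0,1]$ be the mean of $\psi$ on $Q$. Since $|A\cap Q|\leq|Q\setminus A|$, the Poincar\'e inequality gives
\[
|A\cap Q|\leq\int_Q|\one_A-\psi_Q|\leq\int_Q|\one_A-\psi|+C\ell\int_Q|\nabla\psi| .
\]
Summing over a grid, we get $|A|\leq C(1+\ell)\mathcal D$, as required.
\end{proof}

The second estimate is a form of the classical IMS localization formula.

\begin{lemma}\label{ims}
Let $A$ be quasi-open with finite measure, and let $u_j,\la_j$ be its eigenfunctions and eigenvalues. If $\chi:\R^N\to[0,1]$ is Lipschitz and vanishes outside an open set $O$, then
\begin{equation}\label{trial}
\rc_{A\cap O}(\La)\geq\sum_{\la_j<\La}\int\big((\La-\la_j)\chi^2-|\nabla\chi|^2\big)u_j^2 .
\end{equation}
If $Z$ is closed, $\delta=\La^{-1/2}$ and $Z_\delta:=\{\dist(\cdot,Z)<\delta\}$, then
\begin{equation}\label{cut}
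\rc_A(\La)\leq\rc_{A\setminus Z}(\La)+\rc_{A\cap Z_\delta}(\La)+C\La^{1+\frac N2}\big|A\cap Z_\delta\setminus Z\big| .
\end{equation}
\end{lemma}

\begin{proof}
Let $e_i$ be the eigenfunctions of $A\cap O$. By~\eqref{cutoff}, the right side of~\eqref{trial} equals
\[
\sum_{\la_j<\La}\int\big(\La(\chi u_j)^2-|\nabla(\chi u_j)|^2\big)=\sum_i\big(\La-\la_i(A\cap O)\big)\sum_{\la_j<\La}\langle\chi u_j,e_i\rangle^2 .
\]
The inner sums lie in $[0,1]$ by Bessel's inequality, which proves~\eqref{trial}. For~\eqref{cut}, let $\alpha:=\frac\pi2\min\{1,\dist(\cdot,Z)/\delta\}$. Add the inequalities~\eqref{trial} for $\chi=\sin\alpha$ and $\chi=\cos\alpha$, and bound the gradient terms by~\eqref{heat}.
\end{proof}

The third estimate says that adding a well placed small cube lowers $\la_1$ by at least a power of its side.

\begin{lemma}\label{gain}
Let $0<r\leq1$, and let $A$ be quasi-open with $|A|\leq1$ and $\la_1(A)\leq r^{-2}$. Then there is an open cube $E$ of side $r$ such that $\la_1(A\cup E)\leq\la_1(A)-cr^{4N}$.
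\end{lemma}

\begin{proof}
Let $\la=\la_1(A)$, and let $u\geq0$ be a normalized first eigenfunction. Then $\|u\|_\infty\geq1$, while
\[
u=e^{\la r^2}e^{r^2\Delta_A}u\leq e\cdot e^{r^2\Delta}u\leq Cr^{-N}\sup_x\int_{B_1(x)}u .
\]
So, after a translation, $\int_{B_1}u\geq cr^N$. By the Faber--Krahn inequality we can fix $b=b(N)\geq1$ with $N/b^2\leq\la/2$. Let $\zeta:=\prod_p\cos(x_p/b)$ on $(-\pi b/2,\pi b/2)^N$, extended by zero. Then $-\Delta\zeta\leq\la\zeta/2$ in distributions. Setting $T(\varphi):=\int(\la u\varphi-\nabla u\cdot\nabla\varphi)$, we obtain
\[
T(\zeta)\geq\frac\la2\int u\zeta\geq cr^N .
\]
By a partition of unity, $\zeta$ is a sum of at most $Cr^{-N}$ functions $\varphi$ with $0\leq\varphi\leq1$ and $|\nabla\varphi|\leq C/r$, each supported in an open cube of side $r$. One of them, supported in a cube $E$, has $T(\varphi)\geq cr^{2N}$. Since $\int|\nabla\varphi|^2\leq C$, the choice $\tau=c'r^{2N}$, with $c'=c'(N)$ small, gives
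\[
\int|\nabla(u+\tau\varphi)|^2-\la\int(u+\tau\varphi)^2\leq-2\tau T(\varphi)+C\tau^2\leq-cr^{4N}.
\]
As $u+\tau\varphi\in H^1_0(A\cup E)$ and $\|u+\tau\varphi\|_2\leq2$, the lemma follows.
\end{proof}

\subsection{The surgery}

Thin parts are also cut away in~\cite{MP,BM}, where only the eigenvalues below a given threshold are controlled. Here we must control all of them. Write $I(t,s):=\int_{t-s}^{t+s}\eps$ for the volume of $\Om$ in a slab.

\begin{lemma}\label{surgery}
There is $s_0=s_0(N)\in(0,1/8]$ with the following property. Let $\Om$ be bounded and admissible, let $0<s\leq s_0$, and let $n:=\lceil s^{-1/2}\rceil$. Assume that there are points $t_1,\dots,t_n$, at mutual distance at least $20s$, with
\[
I(t_i,s)\geq s^{2N},\qquad I(t_i,8s)\leq(8s)^{2N}.
\]
Then there is an admissible set $\Om'$ with $\rc_{\Om'}(\La)>\rc_\Om(\La)$ for every $\La\geq\la_1(\Om)$.
\end{lemma}

\begin{proof}
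Throughout the proof $s$ is small in terms of $N$. Set
\[
d(x):=\min_i|x_1-t_i|,\qquad W:=\Om\cap\{d<8s\},\qquad\ell:=128s^2 .
\]
A cube of side $\ell$ meets at most one of the $n$ slabs forming $\{d<8s\}$. Hence
\begin{equation}\label{thin}
|W\cap Q|\leq(8s)^{2N}\leq|Q|/2\qquad\text{for every cube $Q$ of side }\ell .
\end{equation}

\step{I}{The position of the cuts.}
Apply the weak type inequality for the maximal function to the restriction of $\eps$ to $(t_i-8s,t_i+8s)$. It provides $\sigma_i\in(s,2s)$ such that $I(t_i\pm\sigma_i,\delta)\leq C\delta s^{2N-1}$ for all $0<\delta\leq s$. Define
\[
Z:=\bigcup_i\{|x_1-t_i|\leq\sigma_i\},\qquad\Om_1:=\Om\setminus Z,\qquad v:=|\Om\cap Z|,\qquad\rho:=v^{1/N}.
\]
Then $ns^{2N}\leq v\leq n(8s)^{2N}$, so $\rho$ is comparable with $s^{2-1/(2N)}$. In particular
\begin{equation}\label{scales}
\ell/\rho\to0\quad\text{and}\quad\rho/s\to0\qquad\text{as } s\to0 .
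\end{equation}
Moreover,
\begin{equation}\label{collar}
|\Om\cap Z_\delta\setminus Z|\leq Cn\delta s^{2N-1}\leq Cv\delta/s\leq Cv\delta/\rho\qquad\text{for }0<\delta\leq s .
\end{equation}
Let $E$ be either empty or an open cube of side $\ell$; it will be chosen in Step~III. Let $Q'$ be an open cube of volume $v-|E\setminus\Om_1|>0$, placed far from $\Om_1\cup E$. The set
\[
\Om':=\Om_1\cup E\cup Q'
\]
is admissible.

\step{II}{The high part of the spectrum.}
Let $\delta=\La^{-1/2}\leq\rho$. Since $\Om\cap Z_\delta\subseteq W$, formulas~\eqref{cut}, \eqref{thin}, \eqref{collar} and Lemma~\ref{berezin} give
\[
\rc_\Om(\La)\leq\rc_{\Om_1}(\La)+\La^{1+\frac N2}v\Big(L-\frac{c\,\delta}{\delta+\ell}+\frac{C\delta}\rho\Big).
\]
The $\delta$-neighbourhood of $E$ exceeds $E$ by a volume at most $C\delta\rho^{N-1}$. So~\eqref{cut} and the first part of Lemma~\ref{berezin} give
\[
\rc_{\Om_1}(\La)\leq\rc_{\Om_1\setminus\overline E}(\La)+\La^{1+\frac N2}\big(L|\Om_1\cap E|+C\delta\rho^{N-1}\big).
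\]
The set $\Om'$ contains the disjoint sets $\Om_1\setminus\overline E$, $E$ and $Q'$. By~\eqref{cube},
\[
\rc_{\Om'}(\La)\geq\rc_{\Om_1\setminus\overline E}(\La)+\La^{1+\frac N2}\big(L|E|+L|Q'|-C\delta\rho^{N-1}\big).
\]
Now $|E|+|Q'|-|\Om_1\cap E|=v$ and $\rho^{N-1}=v/\rho$. The three inequalities therefore yield
\[
\rc_{\Om'}(\La)-\rc_\Om(\La)\geq\La^{1+\frac N2}v\,\delta\Big(\frac{c_1}{\delta+\ell}-\frac{C_1}\rho\Big),
\]
with $c_1$ and $C_1$ depending only on $N$. Fix $\kappa:=\min\{1,c_1/(4C_1)\}$ and $\La_0:=(\kappa\rho)^{-2}$. By~\eqref{scales} we may assume $\ell\leq\kappa\rho$. Then $\rc_{\Om'}(\La)>\rc_\Om(\La)$ for every $\La\geq\La_0$, wherever $E$ is placed.

\step{III}{The low part of the spectrum.}
If $\la_1(\Om)>\La_0$, we take $E=\emptyset$ and we are done. Assume then $\la_1(\Om)\leq\La_0$, and note that $\ell^2\La_0\to0$ as $s\to0$.

Let $u_j$ be an eigenfunction of $\Om$ with $\la_j\leq\La_0$, and let $\varphi$ be a bounded Lipschitz function vanishing on $\{d\geq8s\}$. By~\eqref{thin}, we can apply~\eqref{poinc} to $\varphi u_j$ on each cube of a grid of side $\ell$. Together with~\eqref{cutoff} this gives
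\[
\int\varphi^2u_j^2\leq C\ell^2\La_0\int\varphi^2u_j^2+C\ell^2\int|\nabla\varphi|^2u_j^2,
\]
and the first term on the right can be absorbed. Hence, for $3s\leq r<r'\leq8s$,
\[
\int_{\{d<r\}}u_j^2\leq\frac{C\ell^2}{(r'-r)^2}\int_{\{d<r'\}}u_j^2 .
\]
Iterating over $7N$ equal steps, we get $\int_{\{d<3s\}}u_j^2\leq Cs^{14N}$.

Let $\chi:=\min\{1,(d/s-2)_+\}$, which vanishes on $Z$ and equals $1$ on $\{d\geq3s\}$. We have $\La_0\leq s^{-4}$, so by~\eqref{heat} at most $Cs^{-2N}$ eigenvalues are below $\La_0$. Using~\eqref{trial}, and using $\chi u_1$ as a test function in~\eqref{cutoff}, we obtain
\begin{equation}\label{loss}
\rc_{\Om_1}(\La)\geq\rc_\Om(\La)-Cs^{10N}\quad\text{for }\La\leq\La_0,\qquad\la_1(\Om_1)\leq\la_1(\Om)+Cs^{10N}.
\end{equation}
In particular $\la_1(\Om_1)\leq\ell^{-2}$. Lemma~\ref{gain} with $r=\ell$ then provides a cube $E$ with $\la_1(\Om_1\cup E)\leq\la_1(\Om_1)-cs^{8N}$. No eigenvalue of $\Om_1\cup E$ exceeds the corresponding one of $\Om_1$. Therefore, for $\la_1(\Om)\leq\La\leq\La_0$,
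\[
\rc_{\Om'}(\La)-\rc_{\Om_1}(\La)\geq\big(\La-\la_1(\Om_1)+cs^{8N}\big)_+-\big(\La-\la_1(\Om_1)\big)_+\geq cs^{8N}-Cs^{10N}.
\]
By~\eqref{loss}, $\rc_{\Om'}(\La)>\rc_\Om(\La)$ in this range as well, provided $s$ is small.
\end{proof}

\subsection{Proof of Proposition~\ref{propB}}

For a.e.\ $t$ with $\eps(t)>0$, Lebesgue's theorem gives $I(t,s)\geq s^{2N}$ for all small $s$. Let $s(t)$ be the largest $s\in\{1,\frac12,\frac14,\dots\}$ for which this inequality holds, and let $T_s:=\{t:s(t)=s\}$. A $2s$-separated subset of $T_s$ has at most $s^{-2N}$ points, because $|\Om|=1$. Hence $|T_s|\leq4s^{1-2N}$. Define, with sums over dyadic values of $s$,
\[
R_0:=\sum_{s_0<s\leq1}4s^{1-2N}+\sum_{s\leq s_0}40\sqrt s<\infty .
\]
If $|\{\eps>0\}|>R_0$, then $|T_s|>40\sqrt s$ for some $s\leq s_0$. A maximal $20s$-separated subset of $T_s$ then has more than $s^{-1/2}$ points. At each of them $I(t,s)\geq s^{2N}$ and, by the maximality of $s(t)$, $I(t,8s)<(8s)^{2N}$. So Lemma~\ref{surgery} applies and gives a set $\Om'$.

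Fix $m$, and let $\La:=\la_m(\Om')$. If $\La<\la_1(\Om)$, then $S_m(\Om')\leq m\La<S_m(\Om)$. Otherwise, by~\eqref{legendre},
\[
S_m(\Om')=m\La-\rc_{\Om'}(\La)<m\La-\rc_\Om(\La)\leq S_m(\Om).
\]
This concludes the proof.\qed

\section{Proof of Theorem~\ref{thC}}\label{secC}

Assume that a bounded open set $A$ of unit measure satisfies $w\la_n(A)^{N/2}=(1-3\delta)n$ for some $n$ and some $\delta>0$. In this section constants may also depend on $n$ and $\delta$. Let $\Om$ minimize $\la_k$, and put $h:=\la_k(\Om)^{-1/2}$. By the isoperimetric inequality it is enough to consider large $k$. As in~\cite{CE}, we compare $\Om$ with $\lceil k/n\rceil$ disjoint rescaled copies of $A$, and we find
\begin{equation}\label{fail}
wh^{-N}\leq(1-3\delta)(k+n)\leq(1-2\delta)k .
\end{equation}
Choose first $M$ large and then $\theta\in(0,1/2)$ small, so that
\[
(1-2\delta)\big(1+\pi\sqrt N/M\big)^N\leq(1-\delta)(1-\theta),\qquad C_0\,\theta^{2/N}M^2<1 .
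\]
Tile $\R^N$ with cubes of side $Mh$. Call a cube $Q$ \emph{heavy} if $|\Om\cap Q|>\theta|Q|$, and let $J$ be the number of heavy cubes. We claim that
\begin{equation}\label{count}
k\leq w\big(M+\pi\sqrt N\big)^NJ .
\end{equation}
Otherwise, by~\eqref{lattice}, some $u\neq0$ in the span of $u_1,\dots,u_k$ is orthogonal, on each heavy cube, to all the Neumann eigenfunctions with eigenvalue at most $h^{-2}$. Then $\int_Q|\nabla u|^2>h^{-2}\int_Qu^2$ on every cube where $u\not\equiv0$; on the cubes which are not heavy this follows from~\eqref{poinc}. Summing, we contradict $\int|\nabla u|^2\leq h^{-2}\int u^2$.

At most $(Mh)^{-N}/(1-\theta)$ cubes satisfy $|\Om\cap Q|>(1-\theta)|Q|$. In each of the other heavy cubes, the relative isoperimetric inequality shows that $\Om$ has perimeter at least $ch^{N-1}$. Hence~\eqref{count} and~\eqref{fail} give
\[
k\leq\frac{(1+\pi\sqrt N/M)^N}{1-\theta}\,wh^{-N}+Ch^{1-N}\Per(\Om)\leq(1-\delta)k+Ck^{1-\frac1N}\Per(\Om).
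\]
Thus $\Per(\Om)\geq ck^{1/N}$.\qed

\end{document}
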